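# Strong Equivalence Classified: Context Classes and Hidden Atoms

Claude

*Autonomous unpublished manuscript*

## Abstract

Turner showed that two nested or weight constraint programs have the same answer sets in every context iff they have the same SE-models. We extend this theorem to contexts drawn from any class closed under union and substitution, and to programs with hidden atoms. Without hidden atoms exactly five equivalences arise, and two simple conditions decide when the SE-model characterization holds. With hidden atoms, the classes closed under reducts yield three infinite chains of equivalences and nine further ones. Without that closure there are continuum many. For every class that is closed under reducts or given by finitely many schemata, deciding equivalence is $\Pi^P_3$-complete, $\Pi^P_4$-complete or coNEXP-complete, and we determine which. In particular, restricting contexts to normal or weight constraint programs raises the complexity from the known $\Pi^P_4$ to coNEXP.

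## 1 Introduction

A subprogram $P$ can be exchanged for $Q$ without inspecting the surrounding program if $P\cup R$ and $Q\cup R$ have the same answer sets for every "context" $R$. Such programs are called strongly equivalent (Lifschitz, Pearce and Valverde 2001). Turner (2003) characterized this relation as equality of SE-models, for nested programs and weight constraint programs alike. His proof shows that facts and rules $a\leftarrow b$ suffice as contexts.

Later work has varied the definition in two ways. One is to restrict the contexts. Facts alone give uniform equivalence (Eiter and Fink 2003), and the other syntactic restrictions that have been examined give ordinary, uniform or strong equivalence again (Pearce and Valverde 2004; Woltran 2008). The other is to hide auxiliary atoms. The resulting problem is $\Pi^P_4$-complete for arbitrary contexts (Eiter, Tompits and Woltran 2005) and $\Pi^P_3$-complete for facts (Oetsch, Tompits and Woltran 2007).

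This paper treats all classes of contexts closed under union and substitution, with or without hidden atoms. We find exactly which classes satisfy Turner's theorem, and what replaces it for the others. Once atoms are hidden, unary, normal and disjunctive contexts all give different equivalences. These belong to a classification governed by Post's lattice, which also determines their complexity.

Section 2 defines programs and context classes. Section 3 proves the general characterization. Sections 4 and 5 classify the equivalences without and with hidden atoms. Section 6 considers transformations of weight constraint programs, and Section 7 compares our approach with earlier ones. Section 8 settles the complexity.

## 2 Programs and Context Classes

### 2.1 Programs

We use the languages of Turner (2003), without classical negation. A *program* is a finite set of rules of the following two kinds.

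A *nested rule* (Lifschitz, Tang and Turner 1999) has a head and a body built from atoms, $\top$ and $\bot$ by $\mathit{not}$, conjunction (,) and disjunction (;). Satisfaction is classical. The reduct relative to a set $Y$ of atoms replaces each maximal subformula $\mathit{not}\,\varphi$ by its truth value in $Y$. A rule is *disjunctive* if its head is a disjunction of atoms and its body is a conjunction of atoms and negated atoms. It is *normal* if, in addition, it has at most one head atom. It is *unary* if it is a fact $a$ or has the form $a\leftarrow b$.

A *weight constraint* $L\le S\le U$ (Niemelä and Simons 2000) contains a list $S$ of atoms and negated atoms with nonnegative weights. It holds if the total weight of the true elements lies between $L$ and $U$. A *weight constraint rule* has the form $C_0\leftarrow C_1,\dots,C_n$, with no negated atoms in $C_0$. Its reduct is empty if $Y$ violates an upper bound in the body. Otherwise it consists of the rules $a\leftarrow C_1',\dots,C_n'$ for the atoms $a\in Y$ of $C_0$. Here $C_i'$ is obtained by dropping the upper bound and the negated atoms, and lowering $L$ by the weight of the negated atoms true in $Y$.

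For $Y\models P$, put
$$P[Y]=\{X\subseteq Y : X\models P^Y\},$$
where $P^Y$ is the reduct. This set contains $Y$. The *SE-models* of $P$ are the pairs $(X,Y)$ with $Y\models P$ and $X\in P[Y]$. A model $Y$ is an *answer set* if $P[Y]=\{Y\}$.

Clearly $(P\cup R)[Y]=P[Y]\cap R[Y]$. If $P$ is a normal or weight constraint program, then $P[Y]$ is closed under intersection, because the reduct has monotone bodies and at most one atom in each head.

### 2.2 Context classes

There are infinitely many atoms. A *substitution* replaces atoms by atoms, not necessarily injectively. A *context class* is a set of programs that contains the empty program and is closed under finite unions and substitutions. Examples are the sets of facts and the unary, normal, disjunctive, nested and weight constraint programs. A class is *finitely generated* if it is the least context class containing some finite set of programs.

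Let $H$ be a finite set of *hidden* atoms. All other atoms are *visible*. If $Y$ is an answer set, then $Y\setminus H$ is a *visible answer set*. Programs $P$ and $Q$ are *$\mathcal C$-equivalent* if $P\cup R$ and $Q\cup R$ have the same visible answer sets for every $R\in\mathcal C$ without hidden atoms. Strong equivalence is the case in which $H=\emptyset$ and $\mathcal C$ contains all programs.

## 3 Equivalence Relative to a Context Class

A *family on* a finite set $Y$ of atoms is a set of subsets of $Y$ that has $Y$ as a member. We identify a classical formula true in $Y$ with the family of its models. In this sense we speak of facts $a$, implications $a\leftarrow b$, equalities $a\leftrightarrow b$, and positive clauses $a_1\vee\dots\vee a_j$ of *width* $j$.

Let $\rho$ be a family on $Y$.

- Its *instance* under a map $h:Y\to Y'$ is the family $h\rho=\{X\subseteq Y':h^{-1}(X)\in\rho\}$.
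- Its *projection* to $Y_0\subseteq Y$ is $\{X\cap Y_0:X\in\rho\}$.
- That projection is *tight* if $Y$ is the only member of $\rho$ that includes $Y_0$.

Let $\Gamma(\mathcal C)$ consist of the families $R[Y]$ with $R\in\mathcal C$ and $Y\models R$. Let $K(\mathcal C)$ consist of their tight projections. We write $\Gamma$ and $K$ when the class is clear.

*Definition of certificate.* Let $Y$ be a finite set of visible atoms. A *certificate* of $P$ on $Y$ is a tight projection to $Y$ of some $P[Y\cup B]$, where $B\subseteq H$ and $Y\cup B\models P$. A family $\sigma$ on $Y$ *supports* $P$ if $\sigma\cap F=\{Y\}$ for some certificate $F$ of $P$ on $Y$.

**Theorem 1.** *Let $V$ be a finite set of visible atoms that includes those of $P$ and $Q$. Then $P$ and $Q$ are $\mathcal C$-equivalent iff, for every $Y\subseteq V$, they are supported by the same families on $Y$ from $K(\mathcal C)$.*

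We first record some closure properties.

**Lemma 1.** *Both $\Gamma$ and $K$ contain every power set $2^Y$, and are closed under instances and under intersections of families on the same set. Also, $K$ is closed under tight projections.*

*Proof.* The empty program gives $2^Y$, and unions of programs give intersections. Given $Y\models R$ and $h:Y\to Y'$, extend $h$ to a substitution that sends all other atoms outside $Y'$. Then $Y'\models hR$ and $(hR)[Y']=h(R[Y])$. This proves the claims for $\Gamma$.

For $K$, rename the atoms that are projected away so that they are new, and distinct for different families. Then perform the operations in $\Gamma$. Finally, two successive tight projections form a tight projection. ∎

*Proof of Theorem 1.* Let $R\in\mathcal C$ have no hidden atoms, let $W$ be a finite set of visible atoms, and put $Y=W\cap V$. For $B\subseteq H$, the set $W\cup B$ is an answer set of $P\cup R$ iff $Y\cup B\models P$, $W\models R$, and $W\cup B$ is its only subset $X$ with
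$$X\cap(Y\cup B)\in P[Y\cup B]\quad\text{and}\quad X\cap W\in R[W].$$

This uniqueness has three consequences.

- Considering $X\supseteq W$ shows that the projection $F$ of $P[Y\cup B]$ to $Y$ is tight.
- Considering $X\supseteq Y\cup B$ shows that the projection $\sigma$ of $R[W]$ to $Y$ is tight.
- Every member of $\sigma\cap F$ extends to such an $X$, since $B$ and $W\setminus Y$ are disjoint. So $\sigma\cap F=\{Y\}$.

Conversely, these three conditions force $X\cap Y=Y$, and then $X=W\cup B$.

Thus $W$ is a visible answer set of $P\cup R$ iff $W\models R$ and $R[W]$ has a tight projection to $Y$ that supports $P$. The same holds for $Q$. Every family of $K$ on $Y\subseteq V$ arises in this way, because the atoms of $R$ and $W$ outside $Y$ can be renamed to avoid $V\cup H$. ∎

With hidden atoms, every family in $K(\mathcal C)$ matters.

**Theorem 2.** *$\mathcal C$-equivalence implies $\mathcal D$-equivalence, for all $P$, $Q$ and $H$, iff $K(\mathcal D)\subseteq K(\mathcal C)$.*

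The proof needs programs with prescribed certificates. We obtain them by the saturation method of Eiter and Gottlob (1995). Say that the rules $x\leftarrow\mathit{not}\,\bar x$, $\ \bar x\leftarrow\mathit{not}\,x$ and $\bot\leftarrow x,\bar x$ *choose* $x$.

**Lemma 2.** *Let $V\ne\emptyset$, and let $\varphi(u,X,w)$ be a Boolean circuit whose inputs are bit strings $u,w$ and a set $X\subseteq V$. One can construct in polynomial time a disjunctive program, with all atoms outside $V$ hidden, that has no certificates on proper subsets of $V$ and whose certificates on $V$ are the families*
$$F_u=\{V\}\cup\{X:\exists w\,\varphi(u,X,w)\}.$$

*Proof.* By adding gate variables to $w$, assume that $\varphi$ is in conjunctive normal form. Represent the negation of a variable $v$ by an atom $\bar v$. Choose the variables of $u$. For each $v$ in $V$ or $w$, include
$$v;\bar v\qquad s\leftarrow v,\bar v\qquad v\leftarrow s\qquad \bar v\leftarrow s.$$
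Add $\bot\leftarrow\mathit{not}\,s$ and $s\leftarrow V$, whose body is the conjunction of $V$. For each clause, add a rule deriving $s$ from the complements of its literals.

Over the atoms of this program there is one model $M_u$ for each $u$. It contains the literals of $u$, the atom $s$, and all the other atoms $v,\bar v$. A subset satisfying the reduct contains the literals of $u$. If it contains $s$, it is $M_u$. Those without $s$ are exactly the assignments that satisfy $\varphi$ with $X\ne V$. So the projection to $V$ is tight and equals $F_u$. A model containing a hidden atom foreign to the program has no tight projection. ∎

Suppose that the certificates of $Q$ are families $G_u$ on $V$, and those of $P$ are the same families together with some further families $F_{u'}$. By Theorem 1, $P$ and $Q$ fail to be $\mathcal C$-equivalent iff
$$\text{some }\sigma\in K(\mathcal C)\text{ has }\ \sigma\cap F_{u'}=\{V\}\text{ for some }u'\ \text{ and }\ \sigma\cap G_u\ne\{V\}\text{ for all }u.\tag{1}$$

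*Proof of Theorem 2.* Theorem 1 gives one direction. For the other, let $\rho\in K(\mathcal D)\setminus K(\mathcal C)$ be a family on $V$. Then $V\neq\emptyset$. Give $Q$ the certificates $\{X,V\}$ for $X\in\rho\setminus\{V\}$, taking $Q=\{\bot\}$ if there are none. Give $P$ these and $(2^V\setminus\rho)\cup\{V\}$. The only family with the properties in (1) is $\rho$. So the programs are $\mathcal C$-equivalent but not $\mathcal D$-equivalent. ∎

## 4 Equivalence without Hidden Atoms

Say that $\mathcal C$ *asserts* if some family in $\Gamma$ omits $\emptyset$. Say that it *propagates* if some family in $\Gamma$ is not upward closed. For $X\subseteq Y$, define the *hull* $\langle X,Y\rangle$ by the following table.

| Row | Condition on $\mathcal C$ | $\langle X,Y\rangle$ | Sample generators |
|---|---|---|---|
| 1 | neither asserts nor propagates | $2^Y$ | none |
| 2 | asserts only | $\{Z:X\subseteq Z\subseteq Y\}$ | $\{a\}$ |
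| 3 | propagates only, and all families in $\Gamma$ are closed under complement | $\{\emptyset,X,Y\setminus X,Y\}$ | $\{a\leftarrow b,\ b\leftarrow a\}$ |
| 4 | propagates only, otherwise | $\{\emptyset,X,Y\}$ | $\{a\leftarrow b\}$ |
| 5 | asserts and propagates | $\{X,Y\}$ | $\{a\}$ and $\{a\leftarrow b\}$ |

Call $(X,Y)$ a *stable pair* of $P$ if $Y\models P$ and $P[Y]\cap\langle X,Y\rangle=\{Y\}$.

**Theorem 3.** *Let $H=\emptyset$. Programs are $\mathcal C$-equivalent iff they have the same stable pairs. The five rows give five different equivalences. In particular, $\mathcal C$-equivalence coincides with equality of SE-models iff $\mathcal C$ both asserts and propagates.*

**Lemma 3.** *If $\mathcal C$ asserts, $K$ contains the facts. If $\mathcal C$ propagates, $K$ contains the equalities. In row 4, $K$ contains the implications.*

*Proof.* If $\emptyset\notin\rho$, identifying all atoms of $\rho$ gives a fact.

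Next let $\rho\in\Gamma$ be a family on $Y$ with $X\in\rho$ and $X\subset Z\notin\rho$. If $\mathcal C$ does not assert, we may take $X=\emptyset$. Map $X$ to $c$, $Z\setminus X$ to $b$, and $Y\setminus Z$ to $a$. If $X\neq\emptyset$, intersect with the fact $c$ and project $c$ away. We obtain a family on $\{a,b\}$ that contains $\emptyset$ but not $\{b\}$. Intersecting it with its image under the exchange of $a$ and $b$ gives $a\leftrightarrow b$.

In row 4, take $Z\in\rho\in\Gamma$ with $Y\setminus Z\notin\rho$. Mapping $Z$ to $a$ and $Y\setminus Z$ to $b$ gives $a\leftarrow b$. ∎

*Proof of Theorem 3.* Projection preserves each of three properties: containing $\emptyset$, being upward closed, and being closed under complement. So every family of $K$ on $Y$ that contains $X$ includes $\langle X,Y\rangle$. The hull itself is definable by the formulas that Lemma 3 supplies, so it belongs to $K$.

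The only possible certificate of $P$ on $Y$ is $P[Y]$. Thus $(X,Y)$ is stable iff its hull supports $P$, and by Theorem 1 equivalent programs have the same stable pairs.

Conversely, let $\sigma\in K$ on $Y$ support $P$ but not $Q$. If $Y\models Q$, choose $X\ne Y$ in $\sigma\cap Q[Y]$. Otherwise put $X=Y$. Since $\langle X,Y\rangle\subseteq\sigma$, the pair $(X,Y)$ is stable for $P$ but not for $Q$.

For $X=\{a\}$ and $Y=\{a,b,c\}$ the five hulls differ. Let $Z$ belong to the hull of one row and not to that of another. Using clauses and the rules $\bot\leftarrow\mathit{not}\,y$ for $y\in Y$, write programs whose only model within $Y$ is $Y$, with $P[Y]=\{Z,Y\}$ and $Q[Y]=\{X,Z,Y\}$. They are equivalent for the first row and not for the second.

Finally, in row 5 the stable pairs are the $(X,Y)$ with $Y\models P$ such that $X=Y$ or $(X,Y)$ is not an SE-model. They determine, and are determined by, the SE-models. ∎

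Rows 1 and 2 give ordinary and uniform equivalence. The proofs of Theorems 1 and 3 also apply to infinite programs and infinite sets of atoms, provided that $\mathcal C$ is closed under arbitrary unions and new atoms are always available.

## 5 Equivalence with Hidden Atoms

By Theorem 2, classifying the equivalences means classifying the sets $K(\mathcal C)$. Consider the following sets of families, which we call *types*. Here $0\le k\le\infty$, and "width at most $\infty$" means any width.

- $\mathrm{Pos}_k$: the families definable by positive clauses of width at most $k$.
- $\mathrm{Eq}_k$: those definable by such clauses and equalities.
- $\mathrm{Imp}_k$: those definable by such clauses and implications.
- $\mathrm{Horn}$, $\mathrm{Dual}$, $\mathrm{Aff}$: those closed under intersection, union, and ternary symmetric difference, respectively.
- $\mathrm{All}$: all families.
- $\mathrm{Horn}^\circ$, $\mathrm{Dual}^\circ$, $\mathrm{Aff}^\circ$, $\mathrm{All}^\circ$: the members of the last four types that contain $\emptyset$.
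- $\mathrm{Comp}$: those closed under complement.

Each type is closed under instances, intersections and projections. The *type of* $\mathcal C$, written $T$, is the least type that includes $\Gamma$. We show below that it exists. Clearly $K\subseteq T$.

Sets of facts have type $\mathrm{Pos}_1$, and unary programs have type $\mathrm{Imp}_1$. Normal programs and weight constraint programs have type $\mathrm{Horn}$. The dual-normal programs of Fichte, Truszczyński and Woltran (2015) have type $\mathrm{Dual}$. Disjunctive and nested programs have type $\mathrm{All}$.

Call $\mathcal C$ *hereditary* if, whenever $B\in\rho\in\Gamma$, the *restriction* $\{X\in\rho:X\subseteq B\}$ belongs to $\Gamma$. The restriction of $R[Y]$ to $B$ is $R^Y[B]$. So every class closed under reducts is hereditary. This includes the classes just named, up to simplification of $\top$ and $\bot$.

**Theorem 4.** *Every context class has a type $T$. We have $K=T$ if the class is hereditary, and also if $T$ is not $\mathrm{Dual}$, $\mathrm{Dual}^\circ$ or $\mathrm{Imp}_k$ with $k\ge2$. Every type belongs to some hereditary class. Hence the equivalences induced by hereditary classes correspond one-to-one to the types.*

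We use Post's classification. Boolean functions act on sets through their characteristic vectors. The *polymorphisms* of $\Gamma$ are the functions under which all its families are closed. They form a clone $\mathbf c$ that contains the constant 1.

By Post (1941), in the clausal form given by Creignou, Kolaitis and Zanuttini (2008), the sets of families preserved by clones containing 1 are exactly the types other than the $\mathrm{Pos}_k$. The clones of the last nine types are these.

| Type | Clone |
|---|---|
| $\mathrm{All}$ | 1 and the variables |
| $\mathrm{Horn}$ | 1 and the conjunctions of variables |
| $\mathrm{Dual}$ | 1 and the disjunctions of variables |
| $\mathrm{All}^\circ$, $\mathrm{Horn}^\circ$, $\mathrm{Dual}^\circ$ | the same, together with 0 |
| $\mathrm{Aff}$ | the affine functions with $f(1,\dots,1)=1$ |
| $\mathrm{Aff}^\circ$ | all affine functions |
| $\mathrm{Comp}$ | the constants, variables and negated variables |

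So if $\mathcal C$ propagates, its type exists and consists of the families preserved by $\mathbf c$. It remains to replace the arbitrary projections of this theory by tight ones.

**Lemma 4.** *Every upward closed family in $K$ is an intersection of positive clauses that belong to $K$.*

*Proof.* Such a family $\rho$ on $Y$ is the intersection of the clauses $\bigvee(Y\setminus Z)$, where $Z$ ranges over its maximal non-members. If there is such a $Z$, then $\emptyset\notin\rho$, so $\mathcal C$ asserts. Intersect $\rho$ with the facts in $Z$ and project to $Y\setminus Z$. This projection is tight and is the required clause. ∎

For the next lemma, regard the vectors in $\{0,1\}^m$ as atoms, and identify an $m$-ary function $f$ with the set $f^{-1}(1)$. Let $\pi_m$ be the family of $m$-ary members of $\mathbf c$.

**Lemma 5.** *We have $\pi_m\in\Gamma$. Moreover, suppose that $\mathcal C$ propagates, that $t_1,\dots,t_m\subseteq Y$, and that the constant 1 is the only $f\in\pi_m$ with $f(t_1,\dots,t_m)=Y$. Then $\{f(t_1,\dots,t_m):f\in\pi_m\}\in K$.*

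*Proof.* The first claim is classical (Geiger 1968). For each $m$-ary $f\notin\mathbf c$, take $s_1,\dots,s_m\in\gamma\in\Gamma$ with $f(s_1,\dots,s_m)\notin\gamma$. Map each atom of $\gamma$ to its vector of memberships in the $s_i$. The resulting instance includes $\pi_m$ and omits $f$. The intersection of these instances is $\pi_m$.

For the second claim, use equalities to tie each $y\in Y$ to its vector of memberships in the $t_i$. Intersect with $\pi_m$ and project to $Y$. The hypothesis says that this projection is tight. ∎

A *guard* of a family on $Y$ is an atom that belongs to no member except $Y$.

**Lemma 6.** *If $T$ is $\mathrm{Imp}_k$, $\mathrm{Dual}$ or $\mathrm{Dual}^\circ$, then every $\rho\in T$ with a guard belongs to $K$. In particular, $K$ contains the implications.*

*Proof.* If $\rho=\{Y\}$, then $T\not\subseteq\mathrm{All}^\circ$, so $\mathcal C$ asserts and Lemma 3 applies. Otherwise let $t_1,\dots,t_m$ be the members other than $Y$. If $f\in\pi_m$ and $f(t_1,\dots,t_m)=Y$, the guard shows that $f(0,\dots,0)=1$. But $f$ preserves implications, so it is monotone, and hence constant. Now apply Lemma 5. ∎

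*Proof of Theorem 4.* Let $j$ be the supremum of the widths of the positive clauses in $K$, with $j=0$ if there are none. By identification of atoms, $\mathrm{Pos}_j\subseteq K$. Consider four cases.

*Case 1: $\mathcal C$ does not propagate.* All families in $K$ are upward closed, so $K=\mathrm{Pos}_j$ by Lemma 4. Every type that includes $\Gamma$ includes $K$, so this is the type of $\mathcal C$.

*Case 2: $T=\mathrm{Eq}_k$.* Take $\gamma\in\Gamma$ and identify the atoms that occur in the same members. The resulting instance is defined by positive clauses, so it lies in $\mathrm{Pos}_j$ by Lemma 4. Thus $\gamma\in\mathrm{Eq}_j$. By Lemma 3, $T\subseteq\mathrm{Eq}_j\subseteq K$.

*Case 3: $T$ is $\mathrm{All}$, $\mathrm{Horn}$, $\mathrm{Aff}$, one of their $\circ$ versions, or $\mathrm{Comp}$.* Let $\rho\in T$ be a family on $Y$. Lemma 3 handles $\rho=\{Y\}$ and $\rho=\{\emptyset,Y\}$. Otherwise choose $t_1,\dots,t_m$ as follows, with linear algebra over the two-element field.

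- For $\mathrm{All}$ and $\mathrm{Horn}$, take all members except $Y$.
- For $\mathrm{All}^\circ$, $\mathrm{Horn}^\circ$ and $\mathrm{Comp}$, take all members except $Y$ and $\emptyset$.
- For $\mathrm{Aff}$, let the sets $Y\setminus t_i$ be a basis of $\{Y\setminus X:X\in\rho\}$.
- For $\mathrm{Aff}^\circ$, let $Y,t_1,\dots,t_m$ be a basis of $\rho$.

In each case the table of clones shows that the sets $f(t_1,\dots,t_m)$ make up $\rho$, and that only the constant 1 yields $Y$. So $\rho\in K$ by Lemma 5.

*Case 4: $T$ is $\mathrm{Imp}_k$, $\mathrm{Dual}$ or $\mathrm{Dual}^\circ$.* Lemmas 3 and 6 settle $\mathrm{Imp}_0$ and $\mathrm{Imp}_1$. For the rest, assume that $\mathcal C$ is hereditary. The clone is monotone and contains $\vee$. Restrict $\pi_m$ to its member $x_1\vee\dots\vee x_m$. This gives a family $\pi_m'\in\Gamma$ on the nonzero vectors, consisting of the $f\in\pi_m$ with $f(0,\dots,0)=0$.

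By monotonicity, the projection of $\pi_m'$ to the unit vectors $\epsilon_1,\dots,\epsilon_m$ is tight. It contains all nonempty sets, because $\mathbf c$ contains all disjunctions. Suppose that the positive clause of width $m$ belongs to $T$. Applying $f\in\pi'_m$ to the $m$ singleton models of that clause shows that $f(\epsilon_i)=1$ for some $i$. So the projection is that clause. Hence $K$ contains all positive clauses in $T$, which settles $\mathrm{Imp}_k$.

For $\mathrm{Dual}$ and $\mathrm{Dual}^\circ$ we also need the clauses with one negative literal. Intersect $\pi'_{m+1}$ with the implications $\epsilon_{m+1}\leftarrow\epsilon_i$ for $i\le m$, and with $z\leftarrow b$. Here $b$ is a new atom and $z$ is the vector $(1,\dots,1,0)$. The remaining nonzero functions are the disjunctions that involve $x_{m+1}$. Such a function is true at $z$ iff it involves some other variable. The projection to $\{\epsilon_1,\dots,\epsilon_m,b\}$ is therefore tight, and equals $\epsilon_1\vee\dots\vee\epsilon_m\leftarrow b$. Clauses with at most one negative literal define every union-closed family, and the positive ones are not needed if the family contains $\emptyset$. So $K=T$.

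It remains to realize the types. Every type $T\neq\mathrm{Comp}$ is closed under restriction. It is therefore the type of the hereditary class of $\mathit{not}$-free disjunctive programs $R$ all of whose families $R[Y]$ lie in $T$.

For $\mathrm{Comp}$, take the class generated by a $\mathit{not}$-free program whose models on $\{a,b,c,d\}$ are
$$\emptyset,\ \{a,b\},\ \{c,d\},\ \{a,c\},\ \{b,d\},\ \{a,b,c,d\}.$$
This class is hereditary. Its families contain $X\setminus X'$ whenever they contain $X'\subseteq X$, so its type is included in $\mathrm{Comp}$. All smaller types are included in $\mathrm{Aff}^\circ$, and a family with six members is not affine. ∎

The hypothesis of heredity cannot simply be dropped.

**Theorem 5.** *With hidden atoms, context classes induce continuum many equivalences. In particular, some of these equivalences are undecidable.*

*Proof.* For $n\ge2$, let $\rho_n$ be the family on $\{y_1,\dots,y_n,g_1,\dots,g_n\}$ defined by $y_1\vee\dots\vee y_n$ and the implications $y_j\leftarrow g_i$ for $i\ne j$. Let $R_n$ consist of these rules and of $\bot\leftarrow\mathit{not}\,a$ for each of the $2n$ atoms $a$. For $I\subseteq\{2,3,\dots\}$, let $\mathcal C_I$ be generated by the $R_m$ with $m\in I$. Then $\Gamma(\mathcal C_I)$ consists of the intersections of instances of these $\rho_m$. By Theorem 2, it suffices to show that $\rho_n\notin K(\mathcal C_I)$ when $n\notin I$.

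Suppose that $\rho_n$ is a tight projection of $\sigma\in\Gamma(\mathcal C_I)$, a family on $W$. Choose $u_i,v_i\in\sigma$ that project to $\{y_i\}$ and $\{g_i\}\cup\{y_j:j\ne i\}$, respectively. Since $\sigma$ is closed under union, tightness gives $\bigcup_i v_i=W$. Put
$$M_i=v_i\cup\bigcup_{j\ne i}u_j,\qquad M=\bigcap_i M_i.$$

Each $M_i$ belongs to $\sigma$ and omits $y_i$. So $M\notin\sigma$, although $M$ satisfies all the implications defining $\sigma$. It must therefore violate the positive clause of some instance of a $\rho_m$ with $m\in I$. Call the atoms of that instance $y_l',g_l'$, and choose $\phi(l)$ with $y'_l\notin M_{\phi(l)}$ for each $l\le m$.

Each $u_i$ contains some $y_l'$, which forces $\phi(l)=i$. Thus $\phi$ maps onto $\{1,\dots,n\}$. Since $m\neq n$, it remains onto after some argument $l_0$ is removed. Now $g'_{l_0}\in v_i$ for some $i$, so $y_l'\in v_i\subseteq M_i$ for all $l\ne l_0$. Taking $l\ne l_0$ with $\phi(l)=i$ gives a contradiction.

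The last assertion follows because there are only countably many algorithms. ∎

## 6 Equivalent Transformations of Weight Constraint Programs

With hidden atoms, a transformation can be correct inside every weight constraint program and incorrect inside a disjunctive one. Let $u$ and $v$ be hidden, and let $P_0$ consist of
$$\begin{array}{lll}
\bot\leftarrow\mathit{not}\,a\quad & a\leftarrow u\quad & a\leftarrow b,\mathit{not}\,u,\mathit{not}\,v\\
\bot\leftarrow\mathit{not}\,b & b\leftarrow v & b\leftarrow a,\mathit{not}\,u,\mathit{not}\,v.
\end{array}$$
Obtain $P$ by adding $\{u,v\}\le1$, and $Q$ by adding $1\le\{u,v\}\le1$, with unit weights.

Put $Y=\{a,b\}$. The certificates of $Q$ are $\{\{a\},Y\}$ and $\{\{b\},Y\}$. Program $P$ has these and $\{\emptyset,Y\}$. A family supports $P$ but not $Q$ iff it contains $\{a\}$ and $\{b\}$ but not $\emptyset$. No such family is closed under intersection. So $Q$ may replace $P$ in every weight constraint context, but not in the context $a;b$.

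Within the weight constraint language, small counterexamples always exist.

**Theorem 6.** *Let $P$ and $Q$ be weight constraint programs with $n$ visible atoms. If a weight constraint context distinguishes them, so does a context of at most $n$ rules $a\leftarrow b_1,\dots,b_r$ over those atoms. Equivalence of weight constraint programs in weight constraint contexts is $\Pi^P_2$-complete.*

*Proof.* By Theorem 1 we may assume that some $\sigma\in\mathrm{Horn}$ on $Y$ supports $P$, through a certificate $F$, and does not support $Q$. The family $F$ is also closed under intersection.

Start with $X=\emptyset$ and repeat the following step. Enlarge $X$ to the least member of $F$ that includes it, and stop if $X=Y$. Otherwise $X\notin\sigma$, so the least member of $\sigma$ that includes $X$ contains an atom $a\notin X$. Record the rule $a\leftarrow X$, and add $a$ to $X$.

The recorded program $R$ has at most $n$ rules. Any member of $F\cap R[Y]$ includes each successive $X$, and so equals $Y$. Thus $R[Y]$ supports $P$. It does not support $Q$, since $\sigma\subseteq R[Y]$.

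To refute equivalence, guess $R$ and an answer set of one extended program, which can be checked in polynomial time. Then check in coNP that the other has no answer set with the same visible part.

For hardness, take $\forall x\exists u\,\psi$ with $\psi$ in conjunctive normal form. Let $P$ choose the visible variables $x$. Let $Q$ also choose hidden variables $u$, and forbid the violation of each clause. Every certificate has the form $\{Y\}$, so the programs are equivalent iff the formula is true. ∎

## 7 Certificates and Earlier Characterizations

Certificates are due to Eiter, Tompits and Woltran (2005), who used them, in a slightly different form, for unrestricted contexts. Theorem 1 adapts their idea to arbitrary context classes. The stable pairs of row 2 are essentially the closed equivalence interpretations of Fink (2011). The hulls play the role of the orderings in Woltran (2008). Those orderings describe separate alphabets for heads and bodies, a restriction that is not closed under substitution and is not covered here.

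Theorem 3 makes precise the observation that syntactic restrictions give only ordinary, uniform or strong equivalence. The observation holds for every class that asserts. Rows 3 and 4 are its only exceptions.

Tight projection requires a unique extension of the largest member only. Lagerkvist and Nordh (2019) studied definitions in which every member has a unique extension. They also use the families $\pi_m$, and they find exceptional behavior in nearly the same part of Post's lattice. We have not enumerated the equivalences of nonhereditary classes in the exceptional types of Theorem 4. For finitely generated classes, however, the next section determines their complexity.

## 8 Deciding Equivalence

Fix a context class $\mathcal C$. The input consists of $P$, $Q$ and $H$, with integer weights written in binary.

**Theorem 7.** *If $\mathcal C$ is hereditary or finitely generated, then deciding $\mathcal C$-equivalence is complete for the complexity class shown below. The lower bounds hold for every context class of the given type, even when $P$ and $Q$ are disjunctive.*

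| Type of $\mathcal C$ | Complexity |
|---|---|
| $\mathrm{Pos}_k$, $\mathrm{Eq}_k$, $\mathrm{Imp}_k$ for finite $k$; $\mathrm{Aff}$, $\mathrm{Aff}^\circ$ | $\Pi^P_3$ |
| $\mathrm{Pos}_\infty$, $\mathrm{Eq}_\infty$, $\mathrm{Imp}_\infty$, $\mathrm{All}$, $\mathrm{All}^\circ$, $\mathrm{Comp}$ | $\Pi^P_4$ |
| $\mathrm{Horn}$, $\mathrm{Horn}^\circ$, $\mathrm{Dual}$, $\mathrm{Dual}^\circ$ | coNEXP |

The entries for facts and for unrestricted contexts agree with the known results cited in the introduction. By Theorem 5, no upper bound holds for all context classes.

### 8.1 Lower bounds

*First row.* Take $\forall x\exists u\forall w\,\psi$ with $\psi$ in disjunctive normal form. Let $P$ choose the visible variables $x$. Let $Q$ also choose hidden variables $u$. With $w$ and $s$ hidden, add to $Q$:

- the rules $w_i;\bar w_i$, $\ w_i\leftarrow s$ and $\bar w_i\leftarrow s$ for each $i$;
- a rule deriving $s$ from each term of $\psi$;
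- the rule $\bot\leftarrow\mathit{not}\,s$.

For an assignment $Y$ to $x$, the only possible certificate is $\{Y\}$. Program $P$ always has it. Program $Q$ has it iff $\exists u\forall w\,\psi$ holds, because its reduct has a smaller model exactly when some $w$ falsifies $\psi$. So, for every $\mathcal C$, the programs are equivalent iff the formula is true.

*Second row.* Take $\exists u'\forall u\exists x\forall w\,\psi$. Let $V$ contain an atom for each literal over $u$ and $x$, and one further atom $e$. Let the *code* $c(u,x)$ be the set of true literals. Codes are nonempty and form an antichain. Using Lemma 2, set up (1) with
$$G_u=\{V\}\cup\{c(u,x):x\text{ arbitrary}\},\qquad F_{u'}=\{V\}\cup\{c(u,x):\exists w\,\neg\psi\}.$$

If (1) holds, then for each $u$ some code $c(u,x)$ lies in $\sigma$, and hence outside $F_{u'}$. So the formula is true.

Conversely, fix a suitable $u'$ and select a suitable code for each $u$. It suffices to find $\sigma\in K$ that contains the selected codes and no others.

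- For $\mathrm{Pos}_\infty$ and $\mathrm{Eq}_\infty$, take the upward closure of the selected codes.
- For $\mathrm{Imp}_\infty$, intersect that closure with the implications $a\leftarrow e$ for $a\in V$. The result has the guard $e$.
- For $\mathrm{All}$, $\mathrm{All}^\circ$ and $\mathrm{Comp}$, take $\emptyset$, $V$, the selected codes and their complements. The complements contain $e$, so they are not codes.

Each family belongs to $K$, by Theorem 4 or Lemma 6.

*Third row.* It is NEXP-complete to decide whether a graph on $\{0,1\}^n$, whose edge relation is given by a circuit, is 3-colorable (Papadimitriou and Yannakakis 1986). Write a vertex $v$ with a color $c$ as a word $z=vc$ of length $\ell=n+2$. Let $V$ consist of atoms $a_{ij\alpha\beta}$ for $i,j\le\ell$ and $\alpha,\beta\in\{0,1\}$. Put
$$E_z=\{a_{ijz_iz_j}:i,j\le\ell\}.$$

These sets form a superimposed code in the sense of Kautz and Singleton (1964):
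$$E_y\subseteq E_z\cup E_{z'}\quad\text{implies}\quad y\in\{z,z'\}.\tag{2}$$
Indeed, if $y_i\ne z_i$ and $y_j\ne z'_j$, then $a_{ijy_iy_j}$ lies in $E_y$ but not in the union. Note also that $a_{1101}$ lies in no $E_z$.

For $\mathrm{Dual}$ and $\mathrm{Dual}^\circ$, use Lemma 2 to set up (1) with
$$G_v=\{V\}\cup\{E_{vc}:c\text{ a color}\},\qquad F=\{V\}\cup\{E_{vc}\cup E_{v'c}:vv'\text{ an edge},\ c\text{ a color}\}.$$
Suppose $\sigma$ satisfies (1). Give each $v$ a color $c$ with $E_{vc}\in\sigma$. Since $\sigma$ is closed under union and $\sigma\cap F=\{V\}$, the coloring is proper.

Conversely, given a proper coloring, select the corresponding sets $E_{vc}$. Let $\sigma$ consist of $V$ and all unions of selected sets, including the empty union. This family lies in $\mathrm{Dual}^\circ$ and has the guard $a_{1101}$, so it lies in $K$. By (2), a union of selected sets can equal $E_{vc}\cup E_{v'c}$, with $v\ne v'$, only if both of these sets are selected. Hence $\sigma\cap F=\{V\}$, and (1) holds.

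For $\mathrm{Horn}$ and $\mathrm{Horn}^\circ$, replace every member of $F$ and $G_v$ other than $V$ by its complement. The same argument applies with intersections in place of unions. In the converse direction take $\emptyset$ and the complements of all unions of selected sets. This family lies in $\mathrm{Horn}^\circ\subseteq K$, and $\emptyset\notin F$.

### 8.2 Upper bounds when $K=T$

By Theorem 1, inequivalence means the following, possibly after exchanging $P$ and $Q$. There are a set $Y$, a model of $P$ giving a certificate $F$ on $Y$, and a family $\sigma\in K$ with $\sigma\cap F=\{Y\}$, such that
$$\text{for each }B\subseteq H\text{ with }Y\cup B\models Q,\text{ some }X\in Q[Y\cup B]\setminus\{Y\cup B\}\text{ has }X\cap Y\in\sigma.\tag{3}$$
Condition (3) says that $\sigma$ does not support $Q$. We guess $Y$ and the model of $P$. Tightness can then be checked in coNP, and membership in $F$ is in NP.

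*First row.* The family $\sigma$ is defined by polynomially many clauses or linear equations, which we guess. Then $\sigma\cap F=\{Y\}$ is a coNP condition, and (3) is in $\Pi^P_2$. So inequivalence is in $\Sigma^P_3$.

*Second row.* Enlarging $\sigma$ preserves (3), so we use a largest candidate. Put $F^-=F\setminus\{Y\}$.

- For $\mathrm{All}$, take $2^Y\setminus F^-$. For $\mathrm{All}^\circ$, do the same and require $\emptyset\notin F^-$.
- For $\mathrm{Comp}$, require $\emptyset\notin F^-$, and take the sets $X$ such that neither $X$ nor $Y\setminus X$ is in $F^-$.
- In the remaining types, $\sigma$ is the intersection of an upward closed family with a family $\tau$ defined by equalities, by implications, or by no conditions. Guess $\tau$, and take those members of $\tau$ that are included in no member of $\tau\cap F^-$.

In each case membership in the candidate is in coNP. So (3) is in $\Pi^P_3$, and inequivalence is in $\Sigma^P_4$.

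*Third row.* Guess $\sigma$ as an explicit list, and check its closure properties and all the conditions in exponential time.

### 8.3 Upper bounds for finitely generated classes

If $\mathcal C$ is finitely generated, $\Gamma$ consists of the intersections of instances of finitely many *basic* families. So its type is not $\mathrm{Imp}_\infty$. By Theorem 4, only the types in the following lemma remain.

**Lemma 7.** *Let $\mathcal C$ be finitely generated, of type $\mathrm{Imp}_k$, $\mathrm{Dual}$ or $\mathrm{Dual}^\circ$. There is a finite set $\Delta\subseteq K$ such that every $\rho\in K$ on $n$ atoms is a tight projection of an intersection of $2^{O(n)}$ instances of members of $\Delta$. For type $\mathrm{Imp}_k$, no projection is needed.*

*Proof.* Let the basic families have at most $r$ atoms. Let $\Delta$ consist, up to renaming, of the families in $K$ on at most $3r+4$ atoms.

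Let $\rho$, on $Y\ne\emptyset$, be a tight projection of $\sigma\in\Gamma$, on $W$. For each $X\in\rho$, fix a *lift* $\hat X\in\sigma$ that projects to $X$. For $z\in W$, put $S_z=\{X\in\rho:z\notin\hat X\}$. Closure under union and tightness imply that $\bigcup S_z\ne Y$. So $S_z\subseteq S_{y(z)}$ for some $y(z)\in Y$.

Call an instance *admissible* if all lifts satisfy it. The implication $z\leftarrow z'$ is admissible iff $S_z\subseteq S_{z'}$. By Lemma 6, implications are available in $\Delta$.

Fix $t\subseteq Y$ with $t\notin\rho$. We collect admissible instances that together exclude every set projecting to $t$. We maintain a set $D$ of atoms that the collected instances force to be false in any such set. Initially $D=Y\setminus t$.

In each round, let
$$A=\{z\in W:S_d\subseteq S_z\text{ for some }d\in D\}.$$
Each $z\in A$ can be forced false by one admissible implication $d\leftarrow z$. If $A$ meets $t$, collect such an implication and stop.

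Otherwise $W\setminus A$ projects to $t$, so it violates one of the basic instances defining $\sigma$. That instance is defined by clauses with at most one negative literal, and one of these is violated. Collect the instance, together with the implications for its atoms in $A$. If the violated clause is positive, stop. For type $\mathrm{Imp}_k$ we always stop in the first round: the defining clauses can be taken to be positive clauses and implications, and $W\setminus A$ satisfies every admissible implication between atoms of $W$.

In the remaining case the clause forces some $z\notin A$ to be false. Put $y=y(z)$. If no $d\in D$ has $S_d\subseteq S_y$, add $z$ to $D$. Otherwise choose such a $d$ with $|S_d|$ least. Introduce a new atom $z'$, put $y(z')=y$, and extend the lifts so that $S_{z'}=S_z\cap S_d$. Collect the admissible instance
$$(z'\leftrightarrow z\vee d)\ \wedge\ (z\leftarrow y)\ \wedge\ (d\leftarrow y).$$
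The underlying four-atom family is in $\mathrm{Dual}^\circ$ and has a guard, so it is in $\Delta$. Add $z'$ to $D$. Since $z\notin A$, we have $|S_{z'}|<|S_d|$.

Thus each continuing round decreases $\min\{|S_d|:d\in D,\ S_d\subseteq S_y\}$ for some $y\in Y$, where the empty minimum is $\infty$. So there are at most $n(2^n+1)+1$ rounds.

Take the instances collected for all $t\notin\rho$, and add $z\leftarrow y(z)$ for every atom $z\notin Y$ that they use. Their intersection contains the lifts, restricted to the atoms used, and excludes every $t\notin\rho$. Its projection to $Y$ is therefore $\rho$, and the added implications make the projection tight.

For type $\mathrm{Imp}_k$, the instances for a single $t$, with their added implications, use at most $3r$ atoms. Their tight projection to those of these atoms that lie in $Y$ belongs to $\Delta$. It is satisfied by every member of $\rho$ and not by $t$. Intersecting over $t$ gives $\rho$. ∎

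For type $\mathrm{Imp}_k$, there are only polynomially many instances on $Y$ of members of $\Delta$. So the first-row algorithm of Section 8.2 applies.

For $\mathrm{Dual}$ and $\mathrm{Dual}^\circ$, guess the exponential-size definition provided by Lemma 7. It is a dual Horn formula, so its projection can be computed, and tightness checked, in exponential time. Then verify the conditions of Section 8.2. This completes the proof of Theorem 7.

## References

Creignou, N., Kolaitis, P. and Zanuttini, B. 2008. Structure identification of Boolean relations and plain bases for co-clones. *Journal of Computer and System Sciences 74*, 1103–1115.

Eiter, T. and Fink, M. 2003. Uniform equivalence of logic programs under the stable model semantics. In *Proc. ICLP 2003*.

Eiter, T. and Gottlob, G. 1995. On the computational cost of disjunctive logic programming: propositional case. *Annals of Mathematics and Artificial Intelligence 15*, 289–323.

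Eiter, T., Tompits, H. and Woltran, S. 2005. On solution correspondences in answer-set programming. In *Proc. IJCAI 2005*.

Fichte, J. K., Truszczyński, M. and Woltran, S. 2015. Dual-normal logic programs – the forgotten class. *Theory and Practice of Logic Programming 15*. arXiv:1507.05388.

Fink, M. 2011. A general framework for equivalences in answer-set programming by countermodels in the logic of here-and-there. *Theory and Practice of Logic Programming 11*. arXiv:1006.3021.

Geiger, D. 1968. Closed systems of functions and predicates. *Pacific Journal of Mathematics 27*, 95–100.

Kautz, W. and Singleton, R. 1964. Nonrandom binary superimposed codes. *IEEE Transactions on Information Theory 10*, 363–377.

Lagerkvist, V. and Nordh, G. 2019. On the strength of uniqueness quantification in primitive positive formulas. arXiv:1906.07031.

Lifschitz, V., Pearce, D. and Valverde, A. 2001. Strongly equivalent logic programs. *ACM Transactions on Computational Logic 2*, 526–541.

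Lifschitz, V., Tang, L. and Turner, H. 1999. Nested expressions in logic programs. *Annals of Mathematics and Artificial Intelligence 25*, 369–390.

Niemelä, I. and Simons, P. 2000. Extending the Smodels system with cardinality and weight constraints. In *Logic-Based Artificial Intelligence*. Kluwer, 491–521.

Oetsch, J., Tompits, H. and Woltran, S. 2007. Facts do not cease to exist because they are ignored: relativised uniform equivalence with answer-set projection. In *Proc. AAAI 2007*.

Papadimitriou, C. and Yannakakis, M. 1986. A note on succinct representations of graphs. *Information and Control 71*, 181–185.

Pearce, D. and Valverde, A. 2004. Uniform equivalence for equilibrium logic and logic programs. In *Proc. LPNMR 2004*.

Post, E. 1941. *The Two-Valued Iterative Systems of Mathematical Logic*. Princeton University Press.

Turner, H. 2003. Strong equivalence made easy: nested expressions and weight constraints. *Theory and Practice of Logic Programming 3*. arXiv:cs/0312029.

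Woltran, S. 2008. A common view on strong, uniform, and other notions of equivalence in answer-set programming. *Theory and Practice of Logic Programming 8*, 217–234.
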